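\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\to_P}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Reflected BSDEs and strong convergence of penalization\\
for the parabolic obstacle problem with irregular obstacle}
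\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the penalization method for semilinear parabolic equations in divergence form with a measurable obstacle. Gradients of the penalized solutions are known to converge in $\LL_p$ for $p<2$, and in $\LL_2$ if the solution has no jumps along the associated diffusion. We give a necessary and sufficient condition for convergence in $\LL_2$. It holds for all quasi-c\`adl\`ag obstacles and for all obstacles equicontinuous in space. Under a density assumption it is equivalent to an analytic condition on blow-ups of the obstacle. We also show that convergence in $\LL_2$ may fail, and we find the optimal bound for the error.
\end{abstract}

\section{Introduction}

This paper concerns convergence in the energy norm of the penalization scheme for the parabolic obstacle problem. Our main tools are reflected backward stochastic differential equations (RBSDEs) and time reversal of diffusions.

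We work in the setting of Klimsiak \cite{Kl1}. On $Q_T=[0,T]\times\R^d$ we are given the operator
\[
L_t=\tfrac12\operatorname{div}(a(t,x)\nabla)+b(t,x)\cdot\nabla
\]
with measurable coefficients, where $a$ is symmetric, $0<\lambda I\le a\le\Lambda I$ and $|b_i|\le\Lambda$. Put $\sigma=a^{1/2}$ and $f_u=f(\cdot,\cdot,u,\sigma\nabla u)$. Formally, the obstacle problem reads
\begin{equation}\label{op}
\min(u-h,\,-\partial_tu-L_tu-f_u)=0\ \text{ in }Q_T,\qquad u(T)=\varphi .
\end{equation}
We fix an integrable weight $\varrho(x)=(1+|x|^2)^{-\alpha_0}$ and make the same assumptions as in \cite{Kl1}.
\begin{enumerate}
\item[(H1)] $\varphi\in\LL_{2,\varrho}(\R^d)$.
\item[(H2)] $f(t,x,y,z)$ is measurable and uniformly Lipschitz in $(y,z)$, and $|f(\cdot,\cdot,0,0)|\le g$ for some $g\in\LL_{2,\varrho}(Q_T)$.
\item[(H3)] $h\in\LL_{2,\varrho}(Q_T)$, $h(T)\le\varphi$, and $h\le h^*$ a.e.\ for some parabolic potential $h^*$. The last term means that $h^*\in\LL_2(0,T;H^1_\varrho)\cap\LL_\infty(0,T;\LL_{2,\varrho})$ and $\partial_th^*+L_th^*+f_{h^*}\le0$.
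\end{enumerate}

The main result of \cite{Kl1}, Theorem 5.3, provides a unique solution $(u,\mu)$ of (\ref{op}), where $\mu$ is the reaction measure, and represents it by an RBSDE. It also shows that the solutions of the penalized problems
\begin{equation}\label{pen}
\partial_tu_n+L_tu_n=-f_{u_n}-n(h-u_n)^+,\qquad u_n(T)=\varphi
\end{equation}
increase to $u$, and that $\nabla u_n\to\nabla u$ in $\LL_{p,\varrho}(Q_T)$ for $p<2$. The convergence in the natural norm,
\begin{equation}\label{strong}
\nabla u_n\to\nabla u\quad\text{in }\LL_{2,\varrho}(Q_T),
\end{equation}
is obtained there for quasi-continuous $h$. Our aim is to decide exactly when (\ref{strong}) holds.

The variational theory of irregular obstacles goes back to \cite{MP,Pi1}. Among the later extensions of \cite{Kl1}, the paper \cite{KR} treats measure data and gives a.e.\ convergence of $\nabla u_n$. In \cite{Kl2} quasi-c\`adl\`ag obstacles are singled out as the natural class, since it contains all potentials, and pointwise convergence of $u_n$ is proved. For RBSDEs, convergence of the martingale integrands in $\LL_2$ is known if the barrier is continuous \cite{EKPPQ} or, more generally, if the limit has no jumps \cite{Pe,KRS}. Otherwise the monotone limit theorem \cite{Pe,PX} gives only $p<2$. We know of no general result on (\ref{strong}) that allows $Y_t=u(t,X_t)$ to jump, where $X$ is the diffusion generated by $L_t$.

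In Section \ref{s3} we solve the problem for general RBSDEs. Given a jump time $\tau$ of $Y$, we solve backward along each path the ordinary differential equation
\[
V^n_t=Y_\tau+n\int_t^\tau(h(s,X_s)-V^n_s)^+\,ds .
\]
The process $V^n$ passes from about $Y_{\tau-}$ to $Y_\tau$, and in general it is not adapted. We call $\tau$ foreseeable if, asymptotically, $V^n$ can nevertheless be stopped at any intermediate level by a stopping time. We prove that strong convergence holds if and only if all jump times are foreseeable.

For a c\`adl\`ag barrier this means that there are stopping times $\theta_n$ with $n(\tau-\theta_n)\to1$. Hitting times of Brownian motion do not have this property, so strong convergence fails for general RBSDEs with c\`adl\`ag barriers. This is akin to the counterexample on approximate Laplacians in \cite{DD}. In Section \ref{s4} we show that, in contrast, the jump times of $u(\cdot,X)$ always have it. We also describe $X$ as seen backward from a jump.

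Section \ref{s5} contains our main results. Theorem \ref{main} gives a necessary and sufficient condition for (\ref{strong}) under (H1)--(H3) alone. It shows that (\ref{strong}) holds for every quasi-c\`adl\`ag obstacle, and for every obstacle that is equicontinuous in $x$ and merely measurable in $t$. Theorem \ref{blow} gives an analytic condition: at the jump points of $u$, weak limits of the parabolic blow-ups of $(h-c)^+$ should not depend on the space variable. This condition is always necessary for (\ref{strong}). It is sufficient if the level sets of $h$ have positive density at the jump points, but not in general. For obstacles with sparse level sets our characterization remains probabilistic.

In Section \ref{s6} we show that (\ref{strong}) does not follow from (H1)--(H3). We find the optimal bound for the limiting error, and deduce that (\ref{strong}) holds for all obstacles producing a given $u$ if and only if $u$ is quasi-continuous. An explicit example shows that (\ref{strong}) may fail along every subsequence for an obstacle in $\LL_q(0,T;C_b^m)$ for all finite $q,m$. Thus Sobolev regularity in $x$, as assumed in \cite{LP}, does not suffice, whereas $h\in\LL_\infty(0,T;C^1_b)$ does.

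Two of our tools are known. The energy identity in Lemma \ref{basic}(i) is the computation behind \cite{Pe}. The strong continuity of the resolvent used in Proposition \ref{timing} is familiar from the theory of generalized Dirichlet forms \cite{Sta}. We include proofs of both.

We use the following notation. $\LL_{p,\varrho}$ consists of the functions $v$ with $v\varrho\in\LL_p$, and $H^1_\varrho$ is the corresponding Sobolev space. We put $\mathcal V=\LL_2(0,T;H^1_\varrho)$ and $\mathcal W_\varrho=\{v\in\mathcal V:\partial_tv\in\mathcal V'\}$. The symbol $\nabla$ is the gradient in the space variable. $\mathcal H^2$ is the space of progressive processes that are square integrable for $dt\otimes P$. Stopping times take values in $[0,T]$, and $Y_{0-}=Y_0$. We write $\toP$ for convergence in probability, and ``with high probability'' means with probability tending to one as $n\to\infty$.

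\section{Preliminary results}\label{s2}

Let $X$ be the canonical process on $\Omega=C([0,T];\R^d)$. Let $\{P_{s,x}\}$ be the strong Markov family whose transition density is the fundamental solution $p$ of $L_t$. By \cite{Ar,Str}, for $0\le s<t\le T$,
\begin{equation}\label{aronson}
C^{-1}(t-s)^{-d/2}e^{-C|x-y|^2/(t-s)}\le p(s,x,t,y)\le C(t-s)^{-d/2}e^{-|x-y|^2/(C(t-s))},
\end{equation}
and $p$ is locally H\"older continuous on $\{s<t\}$. The constants depend on $L_t$ only through $d,\lambda,\Lambda$. Let $P$ be the probability measure proportional to $\int P_{0,x}\,\varrho^2(x)\,dx$, and let $q(t,\cdot)$ be the density of $X_t$ under $P$. Then $q$ is continuous for $t>0$, and by (\ref{aronson}),
\begin{equation}\label{q}
C^{-1}\varrho^2(x)\le q(t,x)\le C\varrho^2(x).
\end{equation}
Under each $P_{s,x}$, and hence under $P$, the augmented filtration of $X$ has the martingale representation property with respect to a Brownian motion $B$ (see \cite{Le} and \cite[Section 2]{Kl1}).

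A Borel function $v$ is quasi-continuous (quasi-c\`adl\`ag) if $v(\cdot,X)$ is $P_{s,x}$-a.s.\ continuous (c\`adl\`ag) on $[s,T]$ for all $(s,x)$ outside a set of zero parabolic capacity in the sense of \cite[Section 3]{Kl1}. Such a set meets $\{0\}\times\R^d$ in a set of zero $d$-dimensional measure, so $v(\cdot,X)$ has the same property under $P$.

Now consider any filtered probability space that satisfies the usual conditions and has the representation property with respect to a Brownian motion $B$. All martingales are then continuous and all stopping times are predictable. Let $\xi\in\LL_2(\FF_T)$. Let $f(t,y,z)$ be progressive and uniformly Lipschitz in $(y,z)$, with $f(\cdot,0,0)\in\mathcal H^2$. Let $S$ be progressive, with $E\esssup_t|S_t^+|^2<\infty$.

\begin{definition}
A solution of RBSDE$(\xi,f,S)$ is an adapted triple $(Y,Z,K)$ such that $Y$ is c\`adl\`ag, $E\sup_t|Y_t|^2<\infty$, $Z\in\mathcal H^2$, $K$ is c\`adl\`ag and increasing, $K_0=0$, $EK_T^2<\infty$, and
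\begin{enumerate}
\item[(i)] $Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s$ for $t\le T$,
\item[(ii)] $Y\ge S$, $dt\otimes P$-a.e.,
\item[(iii)] $\int_0^T(Y_{t-}-H_{t-})\,dK_t=0$ whenever $H$ is adapted and c\`adl\`ag, $E\sup_t|H_t|^2<\infty$ and $S\le H\le Y$ a.e.
\end{enumerate}
\end{definition}

The penalized equations are
\begin{equation}\label{penb}
Y^n_t=\xi+\int_t^Tf^n_s\,ds+K^n_T-K^n_t-\int_t^TZ^n_s\,dB_s,\qquad K^n_t=n\int_0^t(S_s-Y^n_s)^+ds,
\end{equation}
where $f^n_s=f(s,Y^n_s,Z^n_s)$. We quote two results.

\begin{theorem}[{\cite{PX}; see also \cite[Theorem 2.4]{Kl1}}]\label{px}
RBSDE$(\xi,f,S)$ has a unique solution. Almost surely $Y^n_t\uparrow Y_t$ for all $t$. Moreover, $E\int_0^T|Z^n-Z|\,dt\to0$ and
\[
E\Big(\sup_t|Y^n_t|^2+\int_0^T|Z^n|^2dt+|K^n_T|^2\Big)\le CE\Big(|\xi|^2+\int_0^T|f(t,0,0)|^2dt+\esssup_t|S^+_t|^2\Big).
\]
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.6, Theorems 4.6(i) and 5.3]{Kl1}}]\label{kl}
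Assume (H1)--(H3).
\begin{enumerate}
\item[\rm(i)] The problem $\partial_tv+L_tv=-f_v$, $v(T)=\varphi$ has a unique solution $v\in\mathcal W_\varrho$. For a suitable version of it, $(v(\cdot,X),\sigma\nabla v(\cdot,X))$ solves under $P$ the BSDE with terminal value $\varphi(X_T)$ and generator $f(\cdot,X,\cdot,\cdot)$.
\item[\rm(ii)] $E\esssup_t|h^+(t,X_t)|^2<\infty$, and the complement in $[0,T)\times\R^d$ of the set
\[
F=\Big\{(s,x):E_{s,x}\Big(\esssup_{s\le t\le T}|h^+(t,X_t)|^2+\int_s^T|g(t,X_t)|^2dt\Big)<\infty\Big\}
\]
has capacity zero.
\item[\rm(iii)] There are Borel versions of $u_n,u$ such that under each $P_{s,x}$ with $(s,x)\in F$, and hence under $P$, the solutions of (\ref{penb}) and of the RBSDE with data $\varphi(X_T)$, $f(\cdot,X,\cdot,\cdot)$, $h(\cdot,X)$ satisfy
\[
Y^n=u_n(\cdot,X),\quad Z^n=\sigma\nabla u_n(\cdot,X),\quad Y=u(\cdot,X),\quad Z=\sigma\nabla u(\cdot,X).
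\]
\end{enumerate}
\end{theorem}

We always use these versions. Returning to the general setting, put
\[
D^n=Y-Y^n,\quad M^n=\int_0^\cdot(Z-Z^n)\,dB,\quad f^\infty=f(\cdot,Y,Z),\quad Y^*=\sup_t(|Y^1_t|+|Y_t|).
\]
Then $0\le D^n\le Y^*$, $|Y^n|\le Y^*$, and
\begin{equation}\label{diff}
K_t-K^n_t=D^n_0-D^n_t-\int_0^t(f^\infty_s-f^n_s)\,ds+M^n_t .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] For every $t\le T$,
\[
E\int_0^t|Z^n-Z|^2ds+2E\int_0^tD^n\,dK^n\to E\sum_{s\le t}(\Delta K_s)^2 .
\]
\item[\rm(ii)] $E\int_0^T\Theta\,dK^n\to E\int_0^T\Theta\,dK$ for every bounded continuous process $\Theta$, adapted or not.
\item[\rm(iii)] Almost surely, $\esslimsup_{s\uparrow t}S_s=Y_{t-}$ for all $t$ with $\Delta K_t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D^n_-=D^n+\Delta K$. By It\^o's formula for $|D^n|^2$, the difference of the two sides equals
\[
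E\Big(|D^n_t|^2-|D^n_0|^2+2\int_0^tD^n(f^\infty-f^n)\,ds+2\int_0^tD^n\,dK\Big).
\]
This tends to zero, because $D^n\downarrow0$ with domination and $\{f^n\}$ is bounded in $\mathcal H^2$.

(ii) By Theorem \ref{px}, $Z^n\to Z$ and $f^n\to f^\infty$ weakly in $\mathcal H^2$. By (\ref{diff}), $K^n_t\to K_t$ weakly in $\LL_2(P)$ for each $t$. This proves the claim for step processes on deterministic partitions. The general case follows by approximation, since $\{K^n_T\}$ is bounded in $\LL_2(P)$.

(iii) The inequality $\le$ is clear. For rational $s$ and $\eps>0$ let
\[
\theta=\inf\Big\{t\ge s:\int_s^t\one_{\{S_r>Y_r-\eps\}}\,dr>0\Big\}\wedge T .
\]
Taking $H=Y-\eps\one_{[s,\theta)}$ in the definition gives $K_\theta=K_s$ a.s. If $\esslimsup_{r\uparrow t}S_r<Y_{t-}$, then $t\in(s,\theta]$ for some such $s,\eps$, so $\Delta K_t=0$.
\end{proof}

The last lemma of this section is deterministic.

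\begin{lemma}\label{ode}
Let $S$ be measurable and essentially bounded above on $[t_0,t_1]$, let $\phi$ be continuous, and let $V$ solve $V_t=\phi_t+n\int_t^{t_1}(S_s-V_s)^+ds$. If $\tilde V$ corresponds in the same way to $\tilde S,\tilde\phi$, then
\[
\sup|V-\tilde V|\le2\sup|\phi-\tilde\phi|+\esssup|S-\tilde S| .
\]
If $\phi$ is a constant $c$, then $V$ is nonincreasing, and $V_t\to c\vee\esssup_{[t,t_1]}S$ as $n\to\infty$ for each $t<t_1$.
\end{lemma}

\begin{proof}
Put $\delta=\sup|\phi-\tilde\phi|+\esssup|S-\tilde S|$ and $k=(V-\phi)-(\tilde V-\tilde\phi)$. Almost everywhere on $\{k>\delta\}$ we have $S-V\le\tilde S-\tilde V$, so $k'\ge0$ there. Since $k_{t_1}=0$, it follows that $k\le\delta$. By symmetry $|k|\le\delta$, which gives the estimate. If $\phi=c$, then $V$ is clearly nonincreasing and $V_t\le c\vee\esssup_{[t,t_1]}S$. The limit follows from $V_t-c\ge n\int_t^{t_1}(S_s-V_t)^+ds$.
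\end{proof}

\section{Penalization of RBSDEs and foreseeable jumps}\label{s3}

In this section the data $(\xi,f,S)$ are general. For each path and each $t\le T$ define $V^{n,t}$ by
\begin{equation}\label{profile}
V^{n,t}_s=Y_t+n\int_s^t(S_r-V^{n,t}_r)^+dr,\qquad s\le t .
\end{equation}
When a stopping time $\tau$ is fixed, we write $V^n=V^{n,\tau}$.

\begin{definition}\label{fore}
A stopping time $\tau$ is \emph{foreseeable} if for every $\alpha\in(0,1)$ there are stopping times $\tau_n\le\tau$ such that $V^n_{\tau_n}\toP Y_\tau+\alpha\Delta K_\tau$.
\end{definition}

Note that $\Delta K_\tau=Y_{\tau-}-Y_\tau$. Thus the definition involves only the barrier and the two ends of the jump, and not the penalized equations.

Let $\{\pi'_k\}$ announce $\tau$. By Theorem \ref{px} and Lemmas \ref{basic}(iii) and \ref{ode}, both $\lim_k\lim_nY^n_{\pi'_k}$ and $\lim_k\lim_nV^n_{\pi'_k}$ equal $Y_{\tau-}$. Taking $\pi_n=\pi'_{k(n)}$ with $k(n)\to\infty$ slowly enough, we obtain stopping times $\pi_n\le\tau$ such that $\pi_n\to\tau$ a.s.\ and
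\begin{equation}\label{pi}
Y^n_{\pi_n}\toP Y_{\tau-},\qquad V^n_{\pi_n}\toP Y_{\tau-},\qquad n(\tau-\pi_n)\toP\infty\ \text{ on }\{\tau>0\}.
\end{equation}
We fix such a sequence for each $\tau$. Since $V^n$ is nonincreasing, in Definition \ref{fore} we may replace $\tau_n$ by $\tau_n\vee\pi_n$. For a given $\alpha$ we write
\[
\gamma=Y_\tau+\alpha\Delta K_\tau,\qquad\gamma_n=E(\gamma|\FF_{\pi_n}).
\]
By continuity of martingales, $\gamma_n\to\gamma$ a.s.

\begin{lemma}\label{adapt}
Let $\theta_n\in[\pi_n,\tau]$ be stopping times and let $\tilde V^n$ be continuous adapted processes on $[\theta_n,\tau]$. If
\[
V^n_{\theta_n}\toP Y_{\tau-}\quad\text{and}\quad\sup_{[\theta_n,\tau]}|\tilde V^n-V^n|\toP0\quad\text{on }\{\Delta K_\tau>0\},
\]
then $\tau$ is foreseeable.
\end{lemma}

\begin{proof}
Put $\tau_n=\inf\{t\in[\theta_n,\tau]:\tilde V^n_t\le\gamma_n\}\wedge\tau$. On $\{\Delta K_\tau>0\}$, with high probability $\tilde V^n_{\theta_n}>\gamma_n>\tilde V^n_\tau$, and then $\tilde V^n_{\tau_n}=\gamma_n$. On $\{\Delta K_\tau=0\}$ we have $\gamma\le V^n_{\tau_n}\le V^n_{\pi_n}\toP\gamma$.
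\end{proof}

\begin{theorem}\label{crit}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $Z^n\to Z$ in $\mathcal H^2$.
\item[\rm(b)] $K^n_T\toP K_T$.
\item[\rm(c)] Every stopping time is foreseeable.
\item[\rm(d)] Some sequence of foreseeable stopping times exhausts the jumps of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{diff}), (a) implies (b). Clearly (c) implies (d).

Assume (b). By (\ref{diff}), $M^n_T\toP0$. Since $\{M^n_T\}$ is bounded in $\LL_2$, it tends to zero in $\LL_1$, and $\sup_t|M^n_t|\toP0$ by Doob's inequality. Fix $\tau$. For $t\le\tau$,
\[
Y^n_t=\phi^n_t+n\int_t^\tau(S-Y^n)^+ds,\qquad\phi^n_t=Y^n_\tau+\int_t^\tau f^n\,ds-\int_t^\tau Z\,dB+M^n_\tau-M^n_t,
\]
and $\sup_{[\pi_n,\tau]}|\phi^n-Y_\tau|\toP0$. By Lemma \ref{ode}, $\sup_{[\pi_n,\tau]}|Y^n-V^n|\toP0$. Lemma \ref{adapt} now gives (c).

It remains to show that (d) implies (a). In the first two steps $\tau$ is a fixed foreseeable time.

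\emph{Step 1.} We show that $Y^n$ is almost decreasing on $[\pi_n,\tau]$, namely
\begin{equation}\label{draw}
\sup_{[\pi_n,\tau]}U^n\toP0,\qquad\text{where }U^n_t=Y^n_t-\min_{[\pi_n,t]}Y^n .
\end{equation}
Fix $\alpha\in(0,1)$ and $\eps>0$, and take $\tau_n\in[\pi_n,\tau]$ as in Definition \ref{fore}. Define continuous adapted processes $\overline W,\underline W$ on $[\pi_n,\tau]$ as follows. On $[\pi_n,\tau_n]$ they equal $\gamma_n+\eps$ and $\gamma_n-\eps$, respectively. On $[\tau_n,\tau]$ they solve the equation $dW_t=-n(S_t-W_t)^+dt$ forward in time. Put
\begin{gather*}
\theta_n=\inf\{t\ge\tau_n:\overline W_t\le Y^1_t-1\}\wedge\tau,\\
\zeta_n=(Y^n_{\theta_n}-\overline W_{\theta_n})^++(\underline W_\tau-Y^n_\tau)^++\int_{\pi_n}^\tau|f^n|\,ds .
\end{gather*}
The function $y\mapsto(S_t-y)^+$ is nonnegative and nonincreasing. Hence the drift of $Y^n-\overline W$ on $[\tau_n,\tau]$, and the drift of $\underline W-Y^n$ on $[\pi_n,\tau]$, is at least $-|f^n|$ whenever the process in question is positive. By Tanaka's formula,
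\begin{equation}\label{tanaka}
Y^n_t-\overline W_t\le E(\zeta_n|\FF_t)\ \text{ on }[\tau_n,\theta_n],\qquad
\underline W_t-Y^n_t\le E(\zeta_n|\FF_t)\ \text{ on }[\pi_n,\tau].
\end{equation}
Since $\overline W_{\theta_n}\ge\gamma_n\wedge(Y^1_{\theta_n}-1)$ and $\underline W\le\gamma_n$, the sequence $\{\zeta_n\}$ is bounded in $\LL_2$.

With high probability, $|V^n_{\tau_n}-\gamma_n|<\eps$ and $Y^1<Y_\tau+1$ on $[\pi_n,\tau]$. On this event $\underline W\le V^n\le\overline W$ on $[\tau_n,\tau]$, because the three functions solve the same differential equation. As $V^n\ge V^n_\tau=Y_\tau$, we then have $\theta_n=\tau$ and $\zeta_n\le D^n_\tau+\int_{\pi_n}^\tau|f^n|\,ds$. Therefore $E\zeta_n\to0$. By (\ref{tanaka}) and Doob's inequality, with high probability
\[
Y^n>\gamma-2\eps\ \text{ on }[\pi_n,\tau_n],\qquad Y^n<\gamma+2\eps\ \text{ on }[\tau_n,\tau].
\]
In that case $Y^n$ makes no upcrossing of $[\gamma-2\eps,\gamma+2\eps]$ during $[\pi_n,\tau]$.

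Next, $Y^k\le Y^n\le Y$ for $n\ge k$, each $Y^k$ is continuous, and $Y^k_\tau\uparrow Y_\tau$. So with high probability $Y_\tau-\eps<Y^n<Y_{\tau-}+\eps$ on $[\pi_n,\tau]$. Applying the preceding paragraph to $\alpha=1/m,\dots,(m-1)/m$, we see that with high probability $\sup U^n\le\Delta K_\tau/m+4\eps$. This proves (\ref{draw}).

\emph{Step 2.} We show that
\begin{equation}\label{half}
2\int_{\pi_n}^\tau D^n\,dK^n\toP(\Delta K_\tau)^2 .
\end{equation}
The running minimum in (\ref{draw}) moves only when $U^n=0$. So by It\^o's formula,
\[
\int_{\pi_n}^\tau|Z^n|^2ds=|U^n_\tau|^2+2\int_{\pi_n}^\tau U^n\,(f^n\,ds+dK^n-Z^n\,dB).
\]
By (\ref{draw}) and the bounds of Theorem \ref{px}, the right-hand side tends to zero in probability. Now apply It\^o's formula to the square of $G^n=Y^n_{\pi_n}-Y^n$:
\[
|G^n_\tau|^2=2\int_{\pi_n}^\tau G^n\,dK^n+2\int_{\pi_n}^\tau G^n\,(f^n\,ds-Z^n\,dB)+\int_{\pi_n}^\tau|Z^n|^2ds .
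\]
Since $|G^n|\le2Y^*$, the last two terms tend to zero in probability. By (\ref{pi}), $G^n_\tau\toP\Delta K_\tau$ and $\sup_{[\pi_n,\tau)}|D^n-G^n|\toP0$. As $K^n$ is continuous and $\{K^n_T\}$ is bounded in $\LL_2$, (\ref{half}) follows.

\emph{Step 3.} Let $\{\tau^i\}$ be the sequence in (d), with the corresponding times $\pi^i_n$, and fix $m$. With high probability, the intervals $[\pi^i_n,\tau^i]$, $i\le m$, that belong to distinct values of $\tau^i$ are disjoint. Since $D^n\ge0$, (\ref{half}) and Fatou's lemma give
\[
\liminf_n2E\int_0^TD^n\,dK^n\ge E\sum_{t\in\{\tau^1,\dots,\tau^m\}}(\Delta K_t)^2 .
\]
Letting $m\to\infty$ and using Lemma \ref{basic}(i) we obtain (a).
\end{proof}

\begin{corollary}\label{left}
Suppose that $S$ has an essential left limit at $\tau$ a.s.\ on $\{\Delta K_\tau>0\}$. Then $\tau$ is foreseeable if and only if for every $R>0$ there are stopping times $\theta_n\le\tau$ such that
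\begin{equation}\label{timed}
n(\tau-\theta_n)\toP R\quad\text{on }\{\Delta K_\tau>0\}.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(iii) the left limit equals $Y_{\tau-}$. By Lemma \ref{ode},
\[
\sup_{t\in[\pi_n,\tau]}\big|V^n_t-Y_\tau-(1-e^{-n(\tau-t)})\Delta K_\tau\big|\to0\quad\text{on }\{\Delta K_\tau>0\}.
\]
By (\ref{pi}), the same holds in probability on $\{\Delta K_\tau=0\}$, and in both conditions the stopping times may be taken in $[\pi_n,\tau]$. So the conditions coincide for $\alpha=1-e^{-R}$.
\end{proof}

\begin{example}\label{bm}
Let $B$ be one-dimensional, $\tau'=\inf\{t:B_t=1\}$ and $\tau=\tau'\wedge T$. Take $\xi=0$, $f=0$ and the c\`adl\`ag barrier $S=\one_{[0,\tau)}$. The solution is $(S,0,1-S)$. For a stopping time $\theta\le\tau$, the conditional law of $\tau'-\theta$ given $\FF_\theta$ is that of a multiple of $\tau'$. Since $\log\tau'$ has a bounded density, $P(|n(\tau'-\theta)-1|<\eps)\le C\eps$ uniformly in $n$ and $\theta$. As $P(\tau'<T)>0$, (\ref{timed}) fails. Hence $Z^n\not\to Z$ in $\mathcal H^2$.
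\end{example}

\section{Jumps of parabolic potentials}\label{s4}

From now on we assume (H1)--(H3) and use the processes of Theorem \ref{kl}(iii), with $S=h(\cdot,X)$. Unless stated otherwise, we work under $P$. We first show that the situation of Example \ref{bm} cannot occur.

\begin{proposition}\label{timing}
For every stopping time $\tau$ and every $R>0$ there are stopping times $\theta_n\le\tau$ satisfying (\ref{timed}).
\end{proposition}

\begin{proof}
For $n\ge0$ let $v_n\in\mathcal W_\varrho$ solve the linear problem
\[
\partial_tv_n+L_tv_n=-f_u-n(u-v_n),\qquad v_n(T)=\varphi .
\]
We claim that $v_n\to u$ in $\mathcal V$. Put $w=u-v_0$ and $w_n(t)=n\int_t^Te^{-n(s-t)}w(s)\,ds$. Then $w_n\to w$ in $\mathcal V$ and $\partial_tw_n=n(w_n-w)$. Hence $e_n=v_n-v_0-w_n$ satisfies
\[
-\partial_te_n-L_te_n+ne_n=L_tw_n,\qquad e_n(T)=0 .
\]
Test this equation with $e_n$ in the weighted duality between $\mathcal V'$ and $\mathcal V$. Since $|\nabla\varrho|\le C\varrho$, we get, with norms in $\LL_{2,\varrho}(Q_T)$,
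\[
\tfrac\lambda4\|\nabla e_n\|^2+(n-C)\|e_n\|^2\le\langle L_tw_n,e_n\rangle .
\]
So $\{e_n\}$ is bounded in $\mathcal V$ and tends to zero in $\LL_{2,\varrho}(Q_T)$, hence weakly in $\mathcal V$. As $L_tw_n\to L_tw$ strongly in $\mathcal V'$, the right-hand side tends to zero. This proves the claim.

By Theorem \ref{kl}(i) and It\^o's formula,
\[
Y_t-v_n(t,X_t)=E\Big(\int_{(t,T]}e^{-n(s-t)}\,dK_s\Big|\FF_t\Big)\ge0 .
\]
Thus $(v_n(\cdot,X),\sigma\nabla v_n(\cdot,X))$ is the penalization sequence of RBSDE$(\varphi(X_T),f_u(\cdot,X),Y)$. The solution of this equation is $(Y,Z,K)$, and its barrier is c\`adl\`ag. By the claim, it satisfies condition (a) of Theorem \ref{crit}. The result follows from Corollary \ref{left}.
\end{proof}

The rest of this section prepares the analytic criterion. Consider the finite measure
\[
\MM(d\omega,dt)=P(d\omega)\,dK_t(\omega)\quad\text{on }\Omega\times(0,T],
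\]
and let $\kappa$ be its image under the map $(\omega,t)\mapsto z=(t,X_t(\omega))$. By Lemma \ref{basic}(ii), $\kappa$ is the weak limit of the measures $n(h-u_n)^+q\,dx\,dt$. Hence $d\kappa=q\,d\mu$. Let $\hat P_z$ be the conditional law of $\omega$ given $z$ under $\MM$. A statement that holds $P$-a.s.\ holds $\hat P_z$-a.s.\ for $\kappa$-a.e.\ $z$.

Put $\HH=(0,\infty)\times\R^d$. For $z=(t,x)$, $r>0$ and a function $v$ on $Q_T$, extended by zero, define
\[
v_{z,r}(s,y)=v(t-r^2s,x+ry),\qquad X^{z,r}_s=r^{-1}(X_{t-r^2s}-x),\qquad(s,y)\in\HH,
\]
where $X_s=X_0$ for $s<0$.

\begin{proposition}\label{rev}
There is a Borel function $\hat u$ such that $Y_{t-}=\hat u(t,X_t)$, $\MM$-a.e. Moreover, for $\kappa$-a.e.\ $z=(t,x)$ the following holds.
\begin{enumerate}
\item[\rm(i)] $\hat E_z|X^{z,r}_s|\le C_z\sqrt s$ for $s\le t/r^2$. For every compact $\Gamma\subset\HH$ there is $C$ such that for all small $r$ and all Borel $G\ge0$,
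\[
\int_\Gamma G\,ds\,dy\le C\hat E_z\int_0^\infty(\one_\Gamma G)(s,X^{z,r}_s)\,ds .
\]
\item[\rm(ii)] If $r_k\to0$ and $G_k\to0$ weakly$^*$ in $\LL_\infty(\HH)$, then $\int_0^RG_k(s,X^{z,r_k}_s)\,ds\to0$ in $\LL_2(\hat P_z)$ for each $R$.
\item[\rm(iii)] $u_{z,r}\to\hat u(z)$ in $\LL_1^{loc}(\HH)$ as $r\to0$. In particular, $(h_{z,r}-\hat u(z))^+\to0$ in $\LL_1^{loc}(\HH)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi$ be a bounded function of the path on $[0,s]$. For $t>s$ put
\[
\hat\Psi(t,x)=E\big(\Psi\,p(s,X_s,t,x)\big)/q(t,x).
\]
This function is bounded and continuous, and $\hat\Psi(t,X_t)=E(\Psi|X_t)$. Let $\phi$ be continuous with compact support in $(s,T]\times\R^d$. Since $dK^n_t/dt$ is a function of $(t,X_t)$,
\[
E\int_0^T\phi(t,X_t)\big(\Psi-\hat\Psi(t,X_t)\big)\,dK^n_t=0 .
\]
By Lemma \ref{basic}(ii) the same holds with $K$ in place of $K^n$. So $\hat E_z\Psi=\hat\Psi(z)$ for $\kappa$-a.e.\ $z$ with $t>s$. Taking countably many $s,\Psi$ and using the Chapman--Kolmogorov equation, we find that for $\kappa$-a.e.\ $z=(t,x)$ and all $s<t$,
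\begin{equation}\label{bridge}
d\hat P_z=\frac{p(s,X_s,t,x)}{q(t,x)}\,dP\quad\text{on }\sigma(X_{s'},s'\le s).
\end{equation}
Also $\hat P_z(X_t=x)=1$. Fix such a point $z$.

By (\ref{bridge}) and the Markov property, for $s<s'<t$ the conditional $\hat P_z$-expectation of $\Psi$ given the path on $[s',t)$ is $\hat\Psi(s',X_{s'})$. As $s'\uparrow t$, this tends to $\hat\Psi(z)=\hat E_z\Psi$. Hence the $\sigma$-field $\bigcap_{s'<t}\sigma(X_r,s'\le r<t)$ is independent of the path on $[0,t)$, and so it is trivial. Therefore $Y_{t-}=\lim_ku(t-1/k,X_{t-1/k})$ is $\hat P_z$-a.s.\ equal to a constant, which we call $\hat u(z)$.

By (\ref{bridge}), the density of $X^{z,r}_s$ under $\hat P_z$ is
\[
r^dp(t-r^2s,x+ry,t,x)\,q_{z,r}(s,y)/q(z).
\]
So (i) follows from (\ref{aronson}) and (\ref{q}). For $s<s'$, the joint density of $(X^{z,r}_s,X^{z,r}_{s'})$ at $(y,y')$ is
\[
r^{2d}p(t-r^2s',x+ry',t-r^2s,x+ry)\,p(t-r^2s,x+ry,t,x)\,q_{z,r}(s',y')/q(z).
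\]
The rescaled kernels are fundamental solutions of operators with the same $\lambda,\Lambda$ if $r\le1$. Hence, for small $r$, these functions of $(s,y,s',y')$ are locally equicontinuous on $\{0<s<s'<R\}$ and have a common integrable majorant. They thus form a relatively compact set in $\LL_1$. Since $G_k(s,y)G_k(s',y')\to0$ weakly$^*$, (ii) follows.

Finally, $\int Y^*d\MM<\infty$, so $\hat E_zY^*<\infty$ for $\kappa$-a.e.\ $z$. Then $\hat E_z\sup_{[t-\delta,t)}|Y-\hat u(z)|\to0$ as $\delta\to0$, and (iii) follows from (i).
\end{proof}

The function $\hat u$ plays the role of Pierre's precise version of $u$ (see \cite{Pi2}; its description by left limits is given in \cite{Kl1,Kl2}). We write
\[
j=\hat u-u,\qquad J=\{j>0\},\qquad c_\alpha=u+\alpha j .
\]
Then $\Delta K_t=j(t,X_t)$, $\MM$-a.e. For a stopping time $\tau$ and a measurable process $\Phi\ge0$,
\begin{equation}\label{transfer}
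E(\Delta K_\tau\,\Phi_\tau)\le\int_{\{z\in J\}}\Phi\,d\MM .
\end{equation}
So convergence, or boundedness, in measure $\MM$ on $\{z\in J\}$ implies the same property at time $\tau$ in probability on $\{\Delta K_\tau>0\}$.

\section{Obstacle problem and convergence of gradients}\label{s5}

By Theorem \ref{kl}(iii),
\begin{equation}\label{err}
\mathcal E_n(h):=\int_{Q_T}|\sigma\nabla(u_n-u)|^2q\,dx\,dt=E\int_0^T|Z^n-Z|^2dt .
\end{equation}
By (\ref{q}), this quantity is comparable to the squared norm of $\nabla(u_n-u)$ in $\LL_{2,\varrho}(Q_T)$.

\begin{theorem}\label{main}
Assume (H1)--(H3). The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\nabla u_n\to\nabla u$ in $\LL_{2,\varrho}(Q_T)$.
\item[\rm(b)] For every $(s,x)\in F$ and $t\in[s,T]$,
\[
E_{s,x}\int_s^T|Z^n-Z|^2dr+E_{s,x}|K^n_t-K_t|^2\to0 .
\]
\item[\rm(c)] Under $P$, every stopping time is foreseeable for the barrier $h(\cdot,X)$.
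\end{enumerate}
These conditions are satisfied in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $h$ is quasi-c\`adl\`ag or, more generally, $h(\cdot,X)$ has $P$-a.s.\ an essential left limit at each jump time of $u(\cdot,X)$.
\item[\rm(ii)] The functions $h(t,\cdot)$, $t\in[0,T]$, are equicontinuous on compact sets.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{err}) and Theorem \ref{crit}, (a) is equivalent to (c). If (b) holds, we take $s=0$ and integrate against $\varrho^2dx$. Dominated convergence applies by Theorems \ref{px} and \ref{kl}(ii), and gives (a).

Assume (a) and let $(s,x)\in F$. By (\ref{aronson}), $p(s,x,t,y)\le C_{x,\delta}\,\varrho^2(y)$ for $t\ge s+\delta$. Hence $E_{s,x}\int_{s+\delta}^T|Z^n-Z|^2dr\to0$. By Lemma \ref{basic}(i) under $P_{s,x}$,
\[
\limsup_nE_{s,x}\int_s^{s+\delta}|Z^n-Z|^2dr\le E_{s,x}|K_{s+\delta}-K_s|^2,
\]
which tends to zero with $\delta$. Together with (\ref{diff}) this proves (b).

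In case (i), condition (c) follows from Proposition \ref{timing} and Corollary \ref{left}.

Consider case (ii). For rational $x\in\R^d$, $c\in\R$ and $t'\in(0,T)$ put
\[
t(x,c,t')=\inf\{s\in[0,t']:h(\cdot,x)\le c\text{ a.e.\ on }(s,t')\}.
\]
Suppose that $K$ jumps at $t<T$, and choose a rational $c\in(Y_t,Y_{t-})$. By Lemma \ref{basic}(iii) and the inequality $S\le Y$,
\[
\esslimsup_{s\downarrow t}S_s<c<\esslimsup_{s\uparrow t}S_s .
\]
By equicontinuity, $t=t(x,c,t')$ for rational $x$ close to $X_t$ and rational $t'>t$ close to $t$. So the jumps of $K$ lie in a fixed countable set. By Theorem \ref{crit} it suffices to show that each constant time $\tau=t$ is foreseeable. Define $\tilde V^n$ by
\[
\tilde V^n_s=E(Y_t|\FF_{\pi_n})+n\int_s^t(h(r,X_{\pi_n})-\tilde V^n_r)^+dr,\qquad s\in[\pi_n,t].
\]
Since $t$ is not random, $\tilde V^n$ is $\FF_{\pi_n}$-measurable. By equicontinuity and Lemma \ref{ode}, $\sup_{[\pi_n,t]}|\tilde V^n-V^n|\to0$ a.s. Lemma \ref{adapt} completes the proof.
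\end{proof}

We now turn to analytic conditions. The first concerns the blow-ups of $h$, and the second the thickness of its level sets.
\begin{enumerate}
\item[(B)] For all $\alpha\in(0,1)$ and $\psi\in C_0^\infty(\HH)$, the functions
\[
z\mapsto\int_\HH(h_{z,r}-c_\alpha(z))^+\,\nabla\psi\,ds\,dy
\]
tend to zero in measure $\kappa$ on $J$ as $r\to0$.
\item[(T)] For $\kappa$-a.e.\ $z=(t,x)\in J$ and all $\alpha\in(0,1)$, the set $\{h>c_\alpha(z)\}$ has positive lower density in the cylinders $(t-r^2,t)\times\{y:|y-x|<r\}$ as $r\to0$.
\end{enumerate}

\begin{theorem}\label{blow}
Assume (H1)--(H3). Then (\ref{strong}) implies (B). If (T) holds, then (\ref{strong}) is equivalent to (B).
\end{theorem}

\begin{proof}
Both parts use the following remark. Given $z$ and $r_k\to0$, there is a subsequence along which
\begin{equation}\label{G}
(h_{z,r_k}\wedge\hat u(z)-c)^+\to G(\cdot,\cdot,c)\quad\text{weakly$^*$ in }\LL_\infty(\HH)\text{ for all }c\in\R,
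\end{equation}
where $G(s,y,c)$ is nonnegative, nonincreasing in $c$ and $1$-Lipschitz in $c$. Indeed, it suffices to treat rational $c$. By Proposition \ref{rev}(iii), for $\kappa$-a.e.\ $z$ the truncation at $\hat u(z)$ does not affect limits in the sense of distributions.

\emph{Necessity.} Assume (\ref{strong}) and let $r_k\to0$. It suffices to find a subsequence along which the convergence in (B) holds $\kappa$-a.e.\ on $J$. For rational $\beta,R>0$ put $n=\lceil\beta r_k^{-2}\rceil$, $I=[(t-Rr_k^2)^+,t)$ and
\[
\Phi^k_t=\Big(\int_I|Z^n|^2ds\Big)^{1/2}+\int_I|f^n|\,ds+\sup_{s\in I}\Big|\int_s^tZ^n\,dB\Big|+\sup_{s\in I}|Y_s-Y_{t-}|+D^n_t .
\]
Since $Z^n$ and $f^n$ converge in $\mathcal H^2$, the suprema over $t$ of the first three terms tend to zero in $\LL_2(P)$. The last two terms tend to zero pointwise and are bounded by $2Y^*$. Hence $\Phi^k\to0$ in $\LL_1(\MM)$. Passing to a subsequence, we may assume that $\hat E_z\Phi^k_t\to0$ for $\kappa$-a.e.\ $z=(t,x)$ and all $\beta,R$. Fix such a point $z\in J$.

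By (\ref{penb}) and the inequalities $S,Y^n\le Y$, for $s\in I$ we have
\[
Y_t-\Phi^k_t\le Y^n_s\le\Phi^k_t+\min\big\{Y_{t-},\ Y_t+n(t-s)(\Delta K_t+2\Phi^k_t)\big\}.
\]
Put $U_k=(u_n)_{z,r_k}$. By Proposition \ref{rev}(i) and the Cauchy--Schwarz inequality, the three functions
\[
\nabla U_k,\qquad r_k^2(f_{u_n}+b\cdot\nabla u_n)_{z,r_k},\qquad\dist\big(U_k(s,y),[u(z),u(z)+(1\wedge\beta s)j(z)]\big)
\]
tend to zero in $\LL_1^{loc}(\HH)$. By (\ref{pen}),
\begin{equation}\label{resc}
\partial_sU_k=\tfrac12\operatorname{div}(a_{z,r_k}\nabla U_k)+r_k^2(f_{u_n}+b\cdot\nabla u_n)_{z,r_k}+nr_k^2(h_{z,r_k}-U_k)^+ .
\end{equation}
Take $\chi\in C_0^\infty(\R^d)$ with $\int\chi=1$. By (\ref{resc}), the functions $\int U_k(\cdot,y)\chi(y)\,dy$ are bounded in $W^{1,1}_{loc}(0,\infty)$. By Poincar\'e's inequality, their differences from $U_k$ tend to zero in $\LL_1^{loc}(\HH)$. Hence every subsequence has a further one along which (\ref{G}) holds and, for each rational $\beta$, $U_k$ converges in $\LL_1^{loc}(\HH)$ to a function $v_\beta(s)$ of $s$ alone. Approximating $v_\beta$ by step functions, we can pass to the limit in (\ref{resc}). We get
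\begin{equation}\label{limode}
v_\beta'(s)=\beta G(s,y,v_\beta(s))\ \text{ for a.e.\ }(s,y),\qquad v_\beta(0+)=u(z),\qquad v_\beta\le\hat u(z).
\end{equation}

Let $\bar G(s,c)$ be the average of $G(s,\cdot,c)$ with respect to the standard Gaussian measure. Then $v_\beta'=\beta\bar G(s,v_\beta)$. This equation, with initial value $u(z)$, defines $v_\beta$ for all real $\beta\ge0$. The solution is continuous in $\beta$, and $v_0=u(z)$. Put $v_\infty=\sup_\beta v_\beta$. By (\ref{limode}) and continuity, for a.e.\ $(s,y)$,
\[
G(s,y,c)=\bar G(s,c)\quad\text{for all }c\in[u(z),v_\infty(s)].
\]
For $c\ge v_\infty(s)$ both sides vanish for a.e.\ $(s,y)$, because for every $\beta>0$,
\[
\int_0^\infty\bar G(s,v_\infty(s))\,ds\le\int_0^\infty\bar G(s,v_\beta(s))\,ds\le j(z)/\beta .
\]
Thus $G(\cdot,\cdot,c)$ does not depend on $y$ for $c\ge u(z)$. So at the point $z$ every limit point of the integrals in (B) is zero, as required.

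\emph{Sufficiency.} Assume (B) and (T), and put $r=n^{-1/2}$. Let $\mathbb B$ be the unit ball of $\R^d$. For $w\in\R^{1+d}$ and $c,c'\in\R$ let $v^n[w,c,c']$ be the solution of
\[
v'(s)=\frac1{|\mathbb B|}\int_{\mathbb B}\big(h_{w,r}(s,y)\wedge c'-v(s)\big)^+dy,\qquad v(0)=c .
\]
It depends continuously on $(w,c,c')$, and it is Lipschitz in $s$ with constant $(c'-c)^+$. We will compare it with $V^{n,t}$, and then choose the parameters in an adapted way.

\emph{Step 1.} Fix $R,N>0$ and a sequence $\eps_n\to0$. Let $\Phi^n_t$ now denote the supremum of $|v^n[w,c,c'](s)-V^{n,t}_{t-s/n}|$ over $s\le R\wedge nt$ and over all $w=(t',x')$, $c$, $c'$ such that
\begin{equation}\label{param}
n|t'-t|+|c-Y_t|+|c'-Y_{t-}|\le\eps_n,\qquad\sqrt n\,|x'-X_t|\le N .
\end{equation}
For $\alpha\in(0,1)$ let $\delta_\alpha(z)$ be the lower density in (T) for the parameter $(1+\alpha)/2$, and put $R_\alpha=2/((1-\alpha)\delta_\alpha)$. We claim that, in measure $\MM$,
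\begin{equation}\label{claim}
\Phi^n\to0\ \text{ on }\{z\in J\},\qquad\big(c_\alpha(z)-V^{n,t}_{(t-R/n)^+}\big)^+\to0\ \text{ on }\{z\in J,\ R_\alpha(z)<R\}.
\end{equation}

Every subsequence has a further one along which the convergence in (B) holds for $\kappa$-a.e.\ $z\in J$, all rational $\alpha$ and all $\psi$ in a countable dense set. It suffices to prove (\ref{claim}) along it, in $\hat P_z$-probability, for each such $z$. For this we may pass to further subsequences depending on $z$. So we may assume (\ref{G}), and then $G(s,y,c)=G(s,c)$ for $c\ge u(z)$. Let $v$ solve $v'=G(s,v)$, $v(0)=u(z)$.

We use the following standard fact. Let $G_n(s,c)$, $c\ge u(z)$, be nonnegative, uniformly bounded and $1$-Lipschitz in $c$, and suppose that
\begin{equation}\label{avg}
\int_0^sG_n(s',c)\,ds'\to\int_0^sG(s',c)\,ds'\quad\text{for all rational }s>0,\ c\ge u(z).
\end{equation}
Then the solutions of $v_n'=G_n(s,v_n)$, $v_n(0)=u(z)$, converge to $v$ uniformly on $[0,R]$. Indeed, they are equicontinuous, and each limit point solves the equation for $v$.

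Consider any sequence of parameters satisfying (\ref{param}). By Gronwall's lemma, replacing $c,c'$ by $u(z),\hat u(z)$ changes $v^n$ on $[0,R]$ by at most $C_R\eps_n$. The function $h_{w,r}$ is a translate of $h_{z,r}$, by at most $\eps_n$ in $s$ and at most $N$ in $y$. Since $G$ does not depend on $y$, (\ref{G}) gives (\ref{avg}). Hence $v^n[w,c,c']\to v$ uniformly in $s\le R$ and in the parameters.

Next, $s\mapsto V^{n,t}_{t-s/n}$ starts from $u(z)$ and solves $\tilde v'=(h_{z,r}(s,X^{z,r}_s)-\tilde v)^+$. By Lemma \ref{ode}, truncating $h$ at $\hat u(z)$ changes it on $[0,R]$ by at most $\sup_{[t-R/n,t)}|Y-Y_{t-}|$, which tends to zero. After the truncation, Proposition \ref{rev}(ii) shows that (\ref{avg}) holds $\hat P_z$-a.s.\ along a subsequence. So this function also converges to $v$, and the first part of (\ref{claim}) follows.

Averaging (\ref{G}) over $(0,R)\times\{|y|<\sqrt R\}$ and using (T), we get
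\[
\int_0^RG(s,c_\alpha(z))\,ds\ge\tfrac12R(1-\alpha)\,j(z)\,\delta_\alpha(z)>j(z)\quad\text{if }R>R_\alpha(z).
\]
If $v(R)\le c_\alpha(z)$, this would give $v(R)-u(z)>j(z)$, which is absurd. So $v(R)>c_\alpha(z)$, and the second part of (\ref{claim}) follows.

\emph{Step 2.} Let $\tau$ be a stopping time and $R\ge2$ an integer. All limits below are taken on $\{\Delta K_\tau>0\}$. By Proposition \ref{timing} and (\ref{pi}), there are stopping times $\theta_n\in[\pi_n,\tau]$ with $n(\tau-\theta_n)\toP R$. Put
\begin{gather*}
x_n=n\int_{\theta_n-1/n}^{\theta_n}X_s\,ds,\qquad w_n=(\theta_n+R/n,\,x_n),\\
\tilde V^n_t=v^n\big[w_n,E(Y_\tau|\FF_{\theta_n}),Y_{\theta_n}\big]\big((R-n(t-\theta_n))^+\big),\qquad t\ge\theta_n .
\end{gather*}
The process $\tilde V^n$ is continuous and $\FF_{\theta_n}$-measurable.

We have $E(Y_\tau|\FF_{\theta_n})\to Y_\tau$ and $Y_{\theta_n}\toP Y_{\tau-}$. So for a suitable sequence $\eps_n\to0$ the first inequality in (\ref{param}) holds at $t=\tau$ with high probability. Also, with high probability,
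\[
\sqrt n\,|x_n-X_\tau|\le\int_0^{R+2}|X^{z,r}_s|\,ds,\qquad z=(\tau,X_\tau).
\]
The right-hand side is bounded in probability by Proposition \ref{rev}(i) and (\ref{transfer}). Apply the first part of (\ref{claim}), with $R+1$ in place of $R$ and $N$ arbitrarily large. Using the Lipschitz bound for $v^n$, we obtain
\[
\sup_{[\theta_n,\tau]}|\tilde V^n-V^n|\toP0 .
\]
Finally, $V^n_{\tau-(R-1)/n}\le V^n_{\theta_n}\le V^n_{\pi_n}$ with high probability. By (\ref{pi}) and the second part of (\ref{claim}), with $\alpha$ close to one,
\[
\lim_{R\to\infty}\limsup_nP\big(\Delta K_\tau>0,\ |V^n_{\theta_n}-Y_{\tau-}|>\eps\big)=0\quad\text{for each }\eps>0 .
\]
If we let $R=R_n\to\infty$ slowly enough, the assumptions of Lemma \ref{adapt} are satisfied. So $\tau$ is foreseeable, and (\ref{strong}) follows from Theorem \ref{main}.
\end{proof}

\begin{example}\label{osc}
Let $d=1$, $L_t=\frac12\partial_x^2$, $T=2$, $f=0$, $\varphi=0$. Given numbers $\omega_k\ge2^k$, $k\ge0$, put $h(t,x)=\cos(\omega_kx)$ for $t\in[1-4^{-k},1-4^{-k-1})$, and $h=0$ for $t\ge1$. We claim that (\ref{strong}) holds if and only if $2^{-k}\omega_k\to\infty$.

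Let $c<1$. Given the past at the beginning of the $k$th interval, the probability that $h(t,X_t)>c$ at its midpoint is bounded away from zero. So this happens for infinitely many $k$, and $Y_{1-}=1$. As $Y$ is a supermartingale bounded by $1$, we get $u=\one_{\{t<1\}}$. Thus $\kappa$ is carried by $\{1\}\times\R$, where $c_\alpha=\alpha$, and (T) holds. If $2^{-k}\omega_k\to\infty$, the blow-ups of $(h-\alpha)^+$ converge weakly to a constant, so (B) holds. Otherwise $2^{-k}\omega_k\to\omega\in[1,\infty)$ along a subsequence. For these $k$ and $r=2^{-k}$, every limit point of the blow-ups is a translate of $(\cos\omega y-\alpha)^+$ on $\{1/4<s<1\}$, so (B) fails. The claim follows from Theorem \ref{blow}.
\end{example}

\section{Failure of strong convergence}\label{s6}

We first determine how large the error (\ref{err}) can be in the limit.

\begin{theorem}\label{sharp}
Assume (H1)--(H3). Then
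\[
\limsup_n\mathcal E_n(h)\le\int_{Q_T}(\hat u-u)\,q\,d\mu .
\]
For every $\eps>0$ there is an obstacle $\tilde h$, satisfying (H3) and giving the same solution $(u,\mu)$, such that
\[
\limsup_n\mathcal E_n(\tilde h)\ge\int_{Q_T}(\hat u-u)\,q\,d\mu-\eps .
\]
\end{theorem}

\begin{proof}
Define a finite measure on $\R^d$ by $\Sigma(A)=E\sum_t(\Delta K_t)^2\one_A(X_t)$. The integral in the statement equals $\Sigma(\R^d)$, so the upper bound follows from Lemma \ref{basic}(i).

Let $u_0$ be the solution of the problem without obstacle. For a Borel set $A\subset\R^d$ let $h^A=u$ on $[0,T]\times A$ and $h^A=u_0$ elsewhere. This obstacle satisfies (H3) with $h^*=u$. We mark the associated processes by the superscript $A$. By the comparison theorem for BSDEs \cite[Theorem 1.3]{Pe},
\[
u_0(\cdot,X)\le Y^{A,n}\le Y^A\le Y .
\]
Hence $dK^{A,n}=n\one_A(X)(Y-Y^{A,n})\,dt$, and $Y^A=Y$ a.e.\ on $\{X\in A\}$. Put
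\[
\eta_n(A)=E\int_0^T|Y-Y^{A,n}|^2dt,\qquad\Gamma_n(A)=2E\int_0^T(Y-Y^{A,n})\,dK^{A,n}.
\]
For fixed $n$, both quantities are continuous with respect to a.e.\ convergence of $\one_A$, by stability of BSDEs. In $\Gamma_n(A)$ we may replace $Y$ by $Y^A$. So Lemma \ref{basic}(i) gives
\begin{equation}\label{enA}
\mathcal E_n(h^A)+\Gamma_n(A)\to E\sum_t(\Delta K^A_t)^2 .
\end{equation}

For $\ell,\delta>0$ and $c\in\R$ let $A(c,\ell,\delta)=\{x:\dist(x_1,c+\ell\mathbb Z)\le\delta\}$. Suppose that $A$ is a finite union of such sets. By right-continuity, $Y^A_t=Y_t$ whenever $X_t$ lies in the interior of $A$. By (\ref{aronson}) and Blumenthal's law, the diffusion started at a point of $A$ enters the interior of $A$ immediately. So by the strong Markov property, for each stopping time $\theta$,
\begin{equation}\label{contact}
Y^A_\theta=Y_\theta\quad\text{a.s.\ on }\{X_\theta\in A\}\cup\{\theta=T\}.
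\end{equation}
Lemma \ref{basic}(ii) with $\Theta=1\wedge\dist(X,A)$ shows that $dK^A$ is carried by $\{X\in A\}$. Since $Y^A_-\le Y_-$, (\ref{contact}) gives $\Delta K^A\le\one_A(X)\Delta K$. By (\ref{enA}),
\begin{equation}\label{gam}
\limsup_n\Gamma_n(A)\le\Sigma(A).
\end{equation}

Suppose in addition that $A\supset A(c,\ell,\delta)$. Fix $t$ and let $\theta=\inf\{s\ge t:X_s\in A\}\wedge T$. Then
\[
\theta\le\theta_\ell(t):=\inf\{s\ge t:|X^1_s-X^1_t|\ge\ell\}\wedge T,
\]
and $\theta_\ell(t)\downarrow t$ a.s.\ as $\ell\downarrow0$. Let $\tilde Y$ solve the nonreflected BSDE on $[t,\theta]$ with generator $f$ and terminal value $Y_\theta$. By (\ref{contact}) and comparison, $\tilde Y_t\le Y^A_t\le Y_t$. By the standard a priori estimate, $E|Y_t-\tilde Y_t|^2\le CE|K_\theta-K_t|^2$. Hence
\begin{equation}\label{eta}
\lim_n\eta_n(A)\le\omega(\ell):=C\int_0^TE|K_{\theta_\ell(t)}-K_t|^2dt,\qquad\omega(0+)=0 .
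\end{equation}

We now construct finite unions $\emptyset=A_0\subset A_1\subset\cdots$ and integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{ind}
\Sigma(A_k)<\eps,\qquad\eta_{n_i}(A_k)<1/i,\qquad\Gamma_{n_i}(A_k)<\eps\qquad(1\le i\le k).
\end{equation}
Given $A_{k-1}$, choose $\ell$ with $\omega(\ell)<1/k$, and then $c$ with $\Sigma(\{x_1\in c+\ell\mathbb Z\})=0$. Put $A_k=A_{k-1}\cup A(c,\ell,\delta)$. For small $\delta$, the first inequality in (\ref{ind}) and those with $i<k$ hold by continuity. By (\ref{gam}) and (\ref{eta}), those with $i=k$ hold if $n_k$ is large.

Let $A=\bigcup_kA_k$. By continuity, $\eta_{n_i}(A)\le1/i$ and $\Gamma_{n_i}(A)\le\eps$ for all $i$. The first bound shows that $Y^A=Y$. So $K^A=K$, and $h^A$ gives the solution $(u,\mu)$. The second bound and (\ref{enA}) give $\limsup_n\mathcal E_n(h^A)\ge\Sigma(\R^d)-\eps$.
\end{proof}

\begin{corollary}
The convergence (\ref{strong}) holds for all obstacles that satisfy (H3) and give the solution $u$ if and only if $u$ is quasi-continuous.
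\end{corollary}

\begin{proof}
By Theorem \ref{sharp}, the first property holds if and only if $u(\cdot,X)$ is $P$-a.s.\ continuous. This is so if $u$ is quasi-continuous. Conversely, let $(s,x)\in F$. For $\delta>0$, the law of $X$ on $[s+\delta,T]$ under $P_{s,x}$ is absolutely continuous with respect to its law under $P$. Since $u(\cdot,X)$ is right-continuous at $s$, continuity under $P$ implies continuity under $P_{s,x}$.
\end{proof}

In the next example the obstacle is explicit and smooth in $x$, and no subsequence converges.

\begin{example}\label{ex}
Take $d,L_t,T,f,\varphi$ as in Example \ref{osc}. For $k\ge1$ put $t_k=1-1/k$ and $I_k=[t_k,t_k+4^{-k}]$, and let
\[
h(t,x)=\sum_{k\ge1}\one_{I_k}(t)\cos(kx).
\]
Then (H3) holds with $h^*=1$, and $h\in\LL_q(0,T;C^m_b(\R))$ for all finite $q,m$. We show that $\liminf_n\mathcal E_n(h)>0$.

The function $u_n$ is nonnegative and $2\pi$-periodic in $x$. Choose $k\ge2$ so that $\beta=n4^{-k}$ lies in $(1/64,1/16]$. For $t\ge t_k$ we have $u_n\le n\sum_{i\ge k}4^{-i}=4\beta/3$. Put $m(t)=\frac1{2\pi}\int_0^{2\pi}u_n(t,x)\cos(kx)\,dx$. By (\ref{pen}),
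\[
m(t)=\frac n{2\pi}\int_t^Te^{-k^2(s-t)/2}\int_0^{2\pi}(h-u_n)^+(s,x)\cos(kx)\,dx\,ds .
\]
For $t=t_k$, replacing $(h-u_n)^+$ by $h^+$ changes the right-hand side by at most $(4\beta/3)^2$. The mean value of $(\cos ix)^+\cos kx$ is $1/4$ for $i=k$ and $0$ for $i>k$. Since $k^24^{-k}\le1/4$,
\[
m(t_k)\ge\tfrac14e^{-1/8}\beta-\tfrac{16}9\beta^2\ge\beta/10\ge1/640 .
\]
The interval $I'_k=(t_k-\frac1{2k^2},t_k)$ meets none of the $I_i$, so $m\ge e^{-1/4}/640$ on it. By Bessel's inequality,
\[
\frac1{2\pi}\int_{I'_k}\int_0^{2\pi}|\partial_xu_n|^2dx\,dt\ge2k^2\int_{I'_k}m^2dt\ge e^{-1/2}\,640^{-2}.
\]
The same integral of $|\partial_xu|^2$ tends to zero as $n\to\infty$, because $|I'_k|\to0$. This proves the claim.

Note that (B) holds in this example. Indeed, at every $z=(t,x)$ with $t>0$ the functions $h_{z,r}$ converge in $\LL_1^{loc}(\HH)$ to a constant; for $t=1$ this is because $\bigcup_kI_k$ has density zero at $1$. Hence (T) cannot be omitted in Theorem \ref{blow}.
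\end{example}

\begin{remark}
Corollary 2.5 of \cite{Kl1} states that under (H1)--(H3) every subsequence of $\{K^n\}$ has a further subsequence converging to $K$ pointwise a.s. By Theorem \ref{crit} and Example \ref{ex}, this is not true without an additional assumption. The convergence that holds in general is that of Lemma \ref{basic}(ii). The facts quoted in Theorem \ref{kl} do not depend on that corollary.
\end{remark}

\end{document}
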